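\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}

\title{Existentially generated subfields and existentially definable domains in large fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $L$ be a large field of characteristic exponent $p$.
We classify the subfields of $L$ generated by infinite existentially definable sets: they are exactly the finite extensions of the fields $L^{(p^{n})}$ of $p^{n}$-th powers.
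Anscombe had shown that each of them contains some $L^{(p^{n})}$.

We then allow the ring operations to be arbitrary existentially definable functions.
We prove that if an infinite integral domain is existentially definable in $L$, then its fraction field is isomorphic to a finite extension of $L$, by a map which is existentially definable on the domain.
\end{abstract}
\maketitle

Following Pop \cite{Pop}, we call a field $L$ {\bf large} if the set of $L$-points of each smooth $L$-curve is empty or infinite.
We write $p$ for the characteristic exponent.
{\bf Existentially definable} refers to the language of rings, with parameters.
As in \cite{A19}, a subfield of $L$ is {\bf existentially generated} if it is the field $(X)$ generated by some infinite existentially definable $X\subseteq L$.

Our first theorem, proved in Section \ref{sec:one}, determines these subfields.

\begin{theorem}\label{thm:one}
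Let $L$ be a large field and let $X\subseteq L$ be infinite and existentially definable. Then
$$(X)=L^{(p^{n})}(a_{1},\dots,a_{k})$$
for some $n<\omega$ and $a_{1},\dots,a_{k}\in X$.
Hence the following are equivalent for a subfield $E\subseteq L$:
\begin{enumerate}
\item $E$ is existentially generated;
\item $E$ is infinite and existentially definable;
\item $E$ is a finite extension of $L^{(p^{n})}$, for some $n<\omega$.
\end{enumerate}
\end{theorem}

A ring $R$ is {\bf existentially definable in $L$} if its underlying set $R\subseteq L^{\nu}$ and the graphs of its two operations are existentially definable.
These operations need not be related to those of $L$, and nothing is assumed about the characteristic of $R$.
Our second theorem is proved in Section \ref{sec:two}.

\begin{theorem}\label{thm:two}
Let $R$ be an infinite integral domain which is existentially definable in a large field $L$.
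Then there are a finite extension $L'/L$ and an existentially definable ring embedding $R\to L'$ whose image has fraction field $L'$.
In particular, every infinite field existentially definable in $L$ is existentially definably isomorphic to a finite extension of $L$.
\end{theorem}

Our starting point is the following theorem of Anscombe.
For perfect $L$ it is due to Fehm \cite{Fehm}.

\begin{theorem}[Theorem 1, \cite{A19}]\label{thm:Anscombe}
Every existentially generated subfield of a large field $L$ contains $L^{(p^{n})}$, for some $n<\omega$.
\end{theorem}

Theorem \ref{thm:one} replaces this inclusion by an equality, and Proposition \ref{prp:relative} reads the exponent $n$ from the geometry of $X$.
When $[L:L^{(p)}]$ is finite, the equivalence of (1)--(3) already follows from Theorem \ref{thm:Anscombe}.
When $L$ has an infinite $p$-base $B$, the condition in Theorem \ref{thm:Anscombe} is not sufficient: all the fields $L^{(p)}(B')$, for infinite $B'\subsetneq B$, satisfy it, and by Theorem \ref{thm:one} none is existentially generated.
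Among later results, Walsberg \cite{Wal} reproves Fehm's theorem topologically and Kwon \cite{Kwon} extends it to finite unions of affine translates of subfields, both for perfect $L$.
Anscombe \cite{A25} describes existentially definable sets locally in fields with a henselian topology.

Infinite definable fields were known to be finite extensions of the ground field when the latter is algebraically closed \cite{Poizat}, real closed \cite{OPP}, $\mathbb{Q}_{p}$ \cite{Pillay}, or separably closed of finite imperfection degree \cite{Messmer}.
These fields are large and all their definable sets are existentially definable, so Theorem \ref{thm:two} contains these statements.
For related results in valued fields see \cite{HHP}; in t-minimal theories, Johnson \cite{Johnson} shows that infinite definable fields are large.
All of this work uses some tameness of the ambient theory, which large fields lack in general.
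We know of no earlier form of Theorem \ref{thm:two} for arbitrary large fields, even in characteristic zero.

One consequence is that no copy of $\mathbb{Z}$, of $\mathbb{Q}$, or of a polynomial ring $k[t]$ is existentially definable in a large field.
The word `existentially' is needed, since $\mathbb{Q}$ is definable in the large field $\mathbb{Q}((X,Y))$, see \cite{Fehm}.
Nor can one allow quotients, since $\mathbb{Q}[[t]]$ and its maximal ideal are existentially definable in $\mathbb{Q}((t))$.

In Section \ref{sec:pieces} we cut existentially definable sets into `pieces', from which Theorem \ref{thm:one} follows without using Theorem \ref{thm:Anscombe}.
For Theorem \ref{thm:two} we follow the idea, used in \cite{OPP}, of letting a ring act on the tangent space of its additive group.
Since we have neither a dimension theory nor differentiable functions, Sections \ref{sec:deformations} and \ref{sec:free} develop substitutes.
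In Section \ref{sec:saturated} we use them to embed $R$ into an algebraic extension of $L$, definably on an infinite set.
A relative form of Theorem \ref{thm:one} then completes the proof.

\subsection*{Notation}
As in \cite{A19}, $X^{n}$ is a Cartesian power and $X^{(n)}=\{x^{n}\mid x\in X\}$.
The letter $q$ always denotes a power of $p$, so $q=1$ in characteristic zero.
Barred letters denote finite tuples.
A finite extension $L'/L$ is identified with a Cartesian power of $L$ by choosing a basis, and definability of subsets of $L'$ always means definability in $L$.
Over fields, every existential formula is equivalent to the solvability of a system of polynomial equations.
We use the following two facts freely.

\begin{fact}[cf \cite{Pop}]
A field $L$ is large if and only if it is existentially closed in $L((t))$.
Largeness is preserved by elementary equivalence and by algebraic extensions.
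\end{fact}

\begin{fact}[{cf \cite[Chapter VIII]{Lang}, \cite[\S26]{Mat}}]\label{fact:sep}
Let $K/D$ be a field extension.
\begin{enumerate}
\item Separability is transitive, and elementary extensions are regular. If $K/D$ is separable, then each finite $\bar e\subseteq K$ contains a separating transcendence base of $D(\bar e)/D$.
\item If $K/D$ is separable and linearly disjoint from $D'/D$, then $KD'/D'$ is separable.
\item Let $p>1$. If $D=D^{(p)}(B)$ and $B$ is $p$-independent in $K$, then $K/D$ is separable.
\item Let $p>1$. Elements of $K$ are $p$-independent over $D$ if and only if their differentials are linearly independent in $\Omega_{K/D}$. In particular, $dh=0$ if and only if $h\in DK^{(p)}$.
\end{enumerate}
\end{fact}

By (1), if $K/D$ is separable, $\bar e\subseteq K$, and $D$ is a directed union of subfields $D_{i}$, then $D_{i}(\bar e)/D_{i}$ is separable for all sufficiently large $i$.

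\section{Pieces}\label{sec:pieces}

In this section $L$ is any field and $L'/L$ is a finite extension.

\begin{definition}\label{def:piece}
A {\bf piece of level $q$} is a set of the form
$$\{c_{1}h_{1}(P)^{q}+\dots+c_{k}h_{k}(P)^{q}\mid P\in V(L)\},$$
where $V$ is a smooth integral affine $L$-variety in which $V(L)$ is dense, the $h_{i}$ lie in its coordinate ring $L[V]$, the form $dh_{1}$ vanishes nowhere, and $c_{1},\dots,c_{k}\in L'$ are linearly independent over $L^{(q)}$.
\end{definition}

\begin{proposition}\label{prp:pieces}
Every existentially definable $X\subseteq L'$ is the union of a finite set and finitely many pieces.
\end{proposition}
\begin{proof}
Write $X=f(W(L))$, where $W$ is an affine algebraic set and $f\in L'\otimes_{L}L[W]$.
By noetherian induction we may assume that $W$ is integral and that $W(L)$ is dense.
Then $W$ is geometrically integral: a nonzero element of $L^{\mathrm{alg}}\otimes_{L}L[W]$ vanishes on $W(L)$ only along a proper closed subset of $W$, so this ring is a domain.
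If $f\in L'$ then $X$ is a singleton.
Otherwise $f$ is transcendental over $L'$, and we claim that
$$f=c_{1}h_{1}^{q}+\dots+c_{k}h_{k}^{q}$$
for some $q$, some $L^{(q)}$-linearly independent $c_{i}\in L'$, and some $h_{i}\in L(W)$ with $dh_{1}\neq0$ in $\Omega_{L(W)/L}$.

If $p=1$, expand $f$ in a basis of $L'/L$.
Suppose $p>1$.
Since $L^{\mathrm{alg}}(W)$ is finitely generated over $L^{\mathrm{alg}}$, it does not contain $f^{1/q}$ for all $q$.
So there is a greatest $q$ with $f\in L'L(W)^{(q)}$.
As $L'/L^{(q)}$ is algebraic, $f$ has an expression as displayed, with the $c_{i}$ linearly independent over $L^{(q)}$.
If every $dh_{i}$ were zero, then every $h_{i}$ would lie in $L\,L(W)^{(p)}$, and $f$ would lie in $L'L(W)^{(pq)}$.
The claim follows after renumbering.

Choose a nonempty smooth affine open $V\subseteq W$ on which the $h_{i}$ are regular and $dh_{1}$ has no zero.
Then $f(V(L))$ is a piece, and the inductive hypothesis applies to $W\setminus V$.
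\end{proof}

\section{Proof of Theorem \ref{thm:one}}\label{sec:one}

For $E=K$, the next lemma is the argument of Koenigsmann used in \cite{Fehm}.

\begin{lemma}\label{lem:quotients}
Let $K$ be large, and let $E/K$ be a finite extension with basis $e_{1},\dots,e_{d}$.
Let $V$ be a smooth affine $K$-variety, $P\in V(K)$, and $f\in E\otimes_{K}K[V]$.
Suppose that $df_{P}:T_{P}V\to E$ is nonzero, and put $x_{0}=f(P)$.
Then every $z\in E$ can be written as
$$z=\frac{\sum_{i}e_{i}(x_{i}-x_{0})}{\sum_{i}e_{i}(y_{i}-x_{0})},\qquad x_{i},y_{i}\in f(V(K)).$$
\end{lemma}
\begin{proof}
By smoothness there is $\gamma\in V(K[[t]])$ with $f(\gamma(t))=x_{0}+bt+\cdots$, where $b\in E^{\times}$.
Consider
$$(t_{1},\dots,t_{d})\longmapsto\sum_{i}e_{i}\big(f(\gamma(t_{i}))-x_{0}\big).$$
In the basis $e_{1}b,\dots,e_{d}b$, this is a $d$-tuple of power series over $K$ whose linear part is the identity.
By the formal inverse function theorem it maps $(tK[[t]])^{d}$ onto $tE[[t]]$.
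In particular it takes the values $zt$ and $t$.
So there are $P_{i},Q_{i}\in V(K((t)))$ with
$$\sum_{i}e_{i}(f(P_{i})-x_{0})=z\sum_{i}e_{i}(f(Q_{i})-x_{0}),\qquad\sum_{i}e_{i}(f(Q_{i})-x_{0})\neq0.$$
Written in a basis of $E/K$, these are quantifier-free conditions over $K$.
Hence they are also satisfied by points of $V(K)$.
\end{proof}

\begin{proposition}\label{prp:relative}
Let $L$ be large, $L'/L$ finite, and $X\subseteq L'$ infinite and existentially definable.
Decompose $X$ as in Proposition \ref{prp:pieces}, and let $q$ be the least level that occurs.
Then $(X)$ is a finite extension of $L^{(q)}$.
Moreover, there are polynomials $f_{1},f_{2}$ over $\mathbb{Z}$ such that
$$(X)=\{f_{1}(\bar x)/f_{2}(\bar x)\mid\bar x\subseteq X,\ f_{2}(\bar x)\neq0\}.$$
\end{proposition}
\begin{proof}
Put $K=L^{(q)}$ and $E=K(X)$.
Since $q$ is least, $E$ lies in the field generated over $K$ by the finite part of $X$ and the coefficients $c_{i}$ of all the pieces.
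So $E/K$ is finite.
Thus $E=K[X]$ has a $K$-basis $e_{1},\dots,e_{d}$ consisting of (possibly empty) products of elements of $X$.

Take a piece of level $q$, with the notation of Definition \ref{def:piece}.
The isomorphism $L\to K$, $x\mapsto x^{q}$, shows that $K$ is large, and carries $V,h_{i}$ to a $K$-variety $V'$ and functions $h_{i}'$.
The piece is $f(V'(K))$, where $f=\sum_{i}c_{i}\otimes h_{i}'\in L'\otimes_{K}K[V']$.
As $V'(K)$ is dense and $f(V'(K))\subseteq E$, we have $f\in E\otimes_{K}K[V']$.
As the $c_{i}$ are $K$-linearly independent and $dh_{1}'$ has no zero, $df_{P}\neq0$ for every $P\in V'(K)$.
Now Lemma \ref{lem:quotients} writes every element of $E$ as a value on $X$ of one fixed quotient of polynomials over $\mathbb{Z}$.
Hence $E\subseteq(X)$, and the reverse inclusion is trivial.
\end{proof}

The case $L'=L$ gives the first assertion of Theorem \ref{thm:one}, and so $(1)\Rightarrow(3)$.
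If $e_{1},\dots,e_{d}$ is a basis of $E/L^{(q)}$, then $E=\{\sum_{i}e_{i}x_{i}^{q}\mid x_{i}\in L\}$, which gives $(3)\Rightarrow(2)$.
The implication $(2)\Rightarrow(1)$ is trivial.

\section{Deformations}\label{sec:deformations}

In this section $C\preceq M$ are large fields.
For a finite tuple $T$ of variables, let $M\langle T\rangle$ be the ring of those series in $M[[T]]$ whose coefficients lie in a finitely generated subring of $M$.
Put
$$\cO_{M}=\bigcup_{q}M\langle t^{1/q}\rangle.$$
Let $\cO$ be $M\langle T\rangle$ or $\cO_{M}$.
This ring is local with residue field $M$, and simple roots lift uniquely from $M$ to $\cO$.
Indeed, to invert a series or to lift a simple root, one only has to adjoin one or two elements to the ring of coefficients.
Substituting a tuple $\zeta$ from the maximal ideal of $\cO$ for variables $T'$ gives an $M$-algebra homomorphism $M\langle T'\rangle\to\cO$, written $h\mapsto h(\zeta)$.

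\begin{definition}
A {\bf deformation} of an intermediate field $C\subseteq N\subseteq M$ is a $C$-algebra homomorphism $\sigma:N\to\cO$ such that $\sigma(a)$ has constant term $a$, for all $a\in N$.
\end{definition}

\begin{lemma}\label{lem:deform}
\leavevmode
\begin{enumerate}
\item Let $N'\subseteq M$ be finitely generated over $N$, with separating transcendence base $\bar w$. A deformation of $N$ extends uniquely to $N'$ once we prescribe an image of $\bar w$ with constant term $\bar w$.
\item Deformations of fields $N_{1},N_{2}$ which are linearly disjoint over $C$ have a common extension to $N_{1}N_{2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first obtain a homomorphism on $N[\bar w]$, respectively on $N_{1}\otimes_{C}N_{2}\subseteq M$.
The image of $a$ has constant term $a$, so nonzero elements go to units, and the map extends to the fraction field.
In (1), finish by lifting a primitive element of $N'/N(\bar w)$.
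\end{proof}

For $\bar z\subseteq M$, fix a separating transcendence base $\bar w$ of $C(\bar z)/C$.
Let $\kappa_{\bar z}:C(\bar z)\to C(\bar z)\langle T\rangle$ be the deformation with $\bar w\mapsto\bar w+T$.
By uniqueness it is {\bf universal}: each deformation $\beta$ of $C(\bar z)$ satisfies $\beta(a)=\kappa_{\bar z}(a)(\zeta)$, where $\zeta=\beta(\bar w)-\bar w$.

An existentially definable function on $M$ need not extend to a total function on $\cO$.
The next notion lets us calculate with such functions nonetheless.

\begin{definition}
Let $\psi$ be a ring formula over $C$, and let $\bar a$ be a tuple from a $C$-algebra $A$.
We write $A\Vdash\psi(\bar a)$ if there are a finite system $\Phi$ of polynomials over $C$ and a tuple $\bar b\subseteq A$ of {\bf witnesses} such that
$$\Phi(\bar a,\bar b)=0\qquad\text{and}\qquad C\models\forall\bar x\bar y\,\big(\Phi(\bar x,\bar y)=0\to\psi(\bar x)\big).$$
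\end{definition}

\begin{lemma}\label{lem:witness}
\leavevmode
\begin{enumerate}
\item The relation $\Vdash$ is closed under conjunctions, and under implications valid in $C$.
\item It is preserved by $C$-algebra homomorphisms defined on $\bar a$ and the witnesses.
\item If $\psi$ is existential and $M\models\psi(\bar a)$, then $M\Vdash\psi(\bar a)$.
\item If $\cO_{M}\Vdash\bar a=\bar a'$, then $\bar a=\bar a'$. If $\cO_{M}\Vdash\psi(\bar a)$ and $\bar a\subseteq M$, then $M\models\psi(\bar a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1)--(3) are immediate.
For the first claim of (4), universal sentences true in $C$ hold in $M$, and hence in each $M((t^{1/q}))$.
For the second, take constant terms.
\end{proof}

\section{Free tuples}\label{sec:free}

In this section $L$ is a field expanded by Skolem functions, in a countable language, and $C\preceq L\preceq M$ in that language, with $C$ countable.
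For $g\in M^{k}$, let $N_{g}\preceq M$ be the Skolem hull of $C\cup g$.

\begin{definition}
Let $\Sigma_{C}(x)$ consist of the following formulas over $L$, where $x$ is a $k$-tuple of variables and $\bar h=(h_{1},\dots,h_{d})$ ranges over tuples of terms with parameters from $C$.
\begin{enumerate}
\item[(a)] For $\bar\lambda\in L^{d}$, written as $\sum_{j}b_{j}\bar\lambda_{j}$ with $\bar\lambda_{j}\in C^{d}$ and the $b_{j}\in L$ linearly independent over $C$: if $\bar\lambda\cdot\bar h(x)=0$, then $\bar\lambda_{j}\cdot\bar h(x)=0$ for all $j$.
\item[(b)] When $p>1$, for $\bar b\subseteq L$ which is $p$-independent over $C$: if $\bar h(x)$ is $p$-independent, then so is $(\bar h(x),\bar b)$.
\end{enumerate}
We call $g\in M^{k}$ {\bf free} if it satisfies $\Sigma_{C}$.
\end{definition}

This definition is modelled on independence in separably closed fields, cf \cite{Srour}.

\begin{lemma}\label{lem:free}
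Let $g$ be free.
Then $N_{g}$ and $L$ are linearly disjoint over $C$.
Moreover, if $C\subseteq D\subseteq L$ and $L/D$ is separable, then $M/N_{g}D$ is separable.
\end{lemma}
\begin{proof}
Linear disjointness follows from (a).
For the rest we may assume $p>1$.
Let $B$ be the union of a $p$-base of $N_{g}$ and a $p$-base of $L$ over $C$.
Then $N_{g}L=(N_{g}L)^{(p)}(B)$, and $B$ is $p$-independent in $M$ by (b).
So $M/N_{g}L$ is separable.
Since $N_{g}D$ and $L$ are linearly disjoint over $D$, the extension $N_{g}L/N_{g}D$ is separable too.
\end{proof}

\begin{proposition}\label{prp:measure}
Let $\mu$ be a finitely additive probability measure on all subsets of $L^{k}$.
There is a countable $C\preceq L$, containing any given countable set, such that each formula in $\Sigma_{C}$ holds $\mu$-almost everywhere.
\end{proposition}
\begin{proof}
For a $d$-tuple $\bar h$ of terms over $L$, a point $x\in L^{k}$, and a subfield $D\subseteq L$, put
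\begin{align*}
r_{1}(x,D)&=\dim_{D}\{\bar\lambda\in D^{d}\mid\bar\lambda\cdot\bar h(x)=0\},\\
r_{2}(x,D)&=\dim_{L}\big(\mathrm{span}(d\bar h(x))\cap\mathrm{span}(dD)\big),
\end{align*}
where the spans are taken in $\Omega_{L/\mathbb{Z}}$.
Both numbers are at most $d$, and are nondecreasing in $D$.
So among countable subfields there is one, $D_{\bar h}$, which maximises $\int(r_{1}+r_{2})\,d\mu$: take the compositum of a maximising sequence.
As the $r_{i}$ are integers, for countable $D'\supseteq D\supseteq D_{\bar h}$ we have $r_{i}(x,D')=r_{i}(x,D)$ almost everywhere.
By a chain argument, choose a countable $C\preceq L$ which contains the given set, and contains $D_{\bar h}$ for every $\bar h$ over $C$.

Consider a formula (a).
Almost everywhere $r_{1}(x,C(\bar\lambda))=r_{1}(x,C)$.
For such $x$, if $\bar\lambda$ is a linear relation of $\bar h(x)$, then it is an $L$-combination of relations over $C$.
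Hence each $\bar\lambda_{j}$ is a relation.

Consider a formula (b).
Almost everywhere $r_{2}(x,C(\bar b))=r_{2}(x,C)$.
For such $x$,
$$\mathrm{span}(d\bar h(x))\cap\mathrm{span}(d\bar b)\subseteq\mathrm{span}(dC)\cap\mathrm{span}(d\bar b)=0,$$
and the formula follows from Fact \ref{fact:sep}(4).
\end{proof}

\section{Existentially definable domains in saturated large fields}\label{sec:saturated}

Let $L$ be a large field which is $\aleph_{2}$-saturated in the language of rings, and fix an expansion of $L$ by Skolem functions.
Let $R\subseteq L^{\nu}$ be an infinite existentially definable domain, with fraction field $F$.
For $M\succeq L$, the same formulas define a domain $R(M)\supseteq R$.

\emph{Algebraic operations on bold letters are always those of $R$, of $R(M)$, or of their fraction fields.}
After the sign $\Vdash$, an equation in bold letters stands for the existential formula which says that these tuples belong to $R$ and satisfy the equation there.
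We calculate with such equations by Lemma \ref{lem:witness}, usually without comment.

\subsection{A generic pair and an arc}

The use of invariant measures to find generic points is familiar from the theory of definable groups, see for example \cite{HPP}.
Put $S=R\times(R\setminus\{0\})$.

\begin{lemma}\label{lem:generic}
There are a countable $C\preceq L$ containing the parameters that define $R$, an extension $M\succeq L$, and $(\bu,\bc)\in S(M)$, such that for all $\bb\in F$ and $\ba\in F^{\times}$ the pair $(\bu+\bc\bb,\bc\ba)$ lies in $S(M)$ and is free.
\end{lemma}
\begin{proof}
Let $G=F\times F^{\times}$ be the affine group, with $(\bu,\bc)(\bb,\ba)=(\bu+\bc\bb,\bc\ba)$.
It is solvable, so it has a net of right F{\o}lner sets.
Left translation by $(0,\br)$, for a common denominator $\br$, moves each of these finite sets into $S$, and preserves the right F{\o}lner condition.
An ultralimit of normalised counting measures is therefore a right-invariant finitely additive probability measure $\mu$ on all subsets of $G$, with $\mu(S)=1$.

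View $\mu$ as a measure on $S\subseteq L^{2\nu}$, and choose $C$ by Proposition \ref{prp:measure}.
For $h\in G$ and $\psi\in\Sigma_{C}$, the condition `$g\in S$, $gh\in S$, and $\psi(gh)$' is first-order over $L$, after clearing denominators.
By invariance it holds for almost all $g$.
So any finitely many of these conditions have a common solution, and we conclude by compactness.
\end{proof}

Fix such $C,M,\bu,\bc$.
For $\ba\in F$ write $\bc_{\ba}=\bc\ba\in R(M)$.
As in \cite{A19}, we control inseparability by using a transcendental element with all its $p$-power roots.

\begin{lemma}\label{lem:arc}
There are a field $C\subseteq P\subseteq L$ with $L/P$ separable, a point $\bx\in R\cap P^{\nu}$, and a deformation $\pi:P\to\cO_{L}$, such that $\pi(\bx)\neq\bx$.
\end{lemma}
\begin{proof}
By saturation there is a point of $R\setminus C^{\nu}$.
Append to it witnesses for its membership of $R$, and let $V$ be the locus of the resulting tuple over $C$.
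Since $C\preceq L$, the tuple is a smooth point of $V$, the variety $V$ has a smooth $C$-point, and one of the first $\nu$ coordinate functions is nonconstant.
Expand the coordinate functions in local parameters $T_{1},\dots,T_{d}$ at that $C$-point.
Substitute $T_{i}=\gamma_{i}s$, where $s$ is a variable and the $\gamma_{i}$ are chosen in the infinite field $C$ so that this coordinate stays nonconstant.
We obtain a tuple $\bx\in C[[s]]^{\nu}\setminus C^{\nu}$, with witnesses $\bar b$ for membership of $R$.
As local parameters define an \'etale map, $\bx$ and $\bar b$ are separably algebraic over $C(s)$.

Let $P_{0}=\bigcup_{q}C(s^{1/q})$ and $P=P_{0}(\bx,\bar b)\subseteq\bigcup_{q}C((s^{1/q}))$.
Then $P$ is countable and $C$ is existentially closed in $P$.
By saturation we may embed $P$ into $L$ over $C$, and then $\bx\in R$.
Since $P_{0}=CP_{0}^{(p)}$ and $P/P_{0}$ is separably algebraic, we have $P=CP^{(p)}$.
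So $L/P$ is separable, by Fact \ref{fact:sep}(3) applied to a $p$-base of $C$ if $p>1$.

Define $\pi$ on $P_{0}$ by $s^{1/q}\mapsto s^{1/q}+t^{1/q}$, and extend it to $P$ by Lemma \ref{lem:deform}.
Note that $s$ is algebraic over $C(\bx)$.
If $\pi$ fixed $\bx$, then $s+t$ would be algebraic over $L$, which is false.
\end{proof}

Fix such $P,\bx,\pi$, and write $\bx_{t}=\pi(\bx)$.

\subsection{Infinitesimal translations}

We first expand the affine maps given by free pairs as power series, in one tuple of variables which serves for all of them.

\begin{lemma}\label{lem:uniform}
Let $C\subseteq D\subseteq L$ with $L/D$ separable, and let $\by\in R\cap D^{\nu}$.
There is a tuple $\bar z\subseteq D$ containing $\by$ such that, for every free $(\bu',\bc')\in S(M)$, some $\bW\in M\langle T\rangle^{\nu}$ satisfies
$$M\langle T\rangle\Vdash\bW=\bu'+\bc'\kappa_{\bar z}(\by).$$
\end{lemma}
\begin{proof}
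In this proof we let $M$ range over all elementary extensions of $L$.
Call $\bar z$ {\em good} for $g=(\bu',\bc')$ if such a $\bW$ exists.
By universality of $\kappa_{\bar z}$ and substitution, any tuple containing a good tuple is good.

Let $g\in S(M)$ be free.
Let $\bar e\subseteq M$ consist of the value $\mathbf{w}=\bu'+\bc'\by$ and witnesses for this equation.
By Lemma \ref{lem:free}, $M/N_{g}D$ is separable.
So $N_{g}(\bar z,\bar e)/N_{g}(\bar z)$ is separable for some $\bar z\subseteq D$ containing $\by$.
By Lemma \ref{lem:deform}, the identity of $N_{g}$ and $\kappa_{\bar z}$ extend to a deformation of $N_{g}(\bar z,\bar e)$.
Applying it to $\bar e$ shows that $\bar z$ is good for $g$.

Choose a finitely generated $L$-algebra $B\subseteq M$ which contains $g$ and a finitely generated ring of coefficients for $\bW$ and its witnesses.
Any $L$-algebra homomorphism $\varphi:B\to M'$, where $M'\succeq L$, acts coefficientwise on these series and fixes $\kappa_{\bar z}(\by)$.
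So $\bar z$ is good for $\varphi(g)$.
Being of the form $\varphi(g)$ is expressed by an existential formula over $L$, which $g$ satisfies.
By compactness, finitely many of these formulas cover all realisations of $\Sigma_{C}$ in $S$.
The union of the corresponding tuples $\bar z$ is as required.
\end{proof}

The next lemma is the main use of Lemma \ref{lem:generic}.
It shows that translating $\bu$ along the arc can be achieved by a deformation which fixes the arc.

\begin{lemma}\label{lem:translate}
Let $\ba\in F^{\times}$ and $\bar e\subseteq M$.
There is a deformation $\sigma:L(\bu,\bc_{\ba},\bar e)\to\cO_{M}$ which fixes $L$ and $\bc_{\ba}$, such that
$\cO_{M}\Vdash\sigma(\bu)=\bu+\bc_{\ba}(\bx_{t}-\bx)$.
\end{lemma}
\begin{proof}
Put $\bu'=\bu-\bc_{\ba}\bx$.
Both $g=(\bu,\bc_{\ba})$ and $g'=(\bu',\bc_{\ba})$ are free.
Since $M/N_{g}L$ is separable, there is $\bar z\subseteq N_{g}$ containing $g$ such that $L(\bar z,\bar e)/L(\bar z)$ is separable.

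The identity of $N_{g'}$ and $\pi$ extend to a deformation of $N_{g'}P$.
Since $M/N_{g'}P$ is separable, this extends to a deformation $\sigma'$ defined also on $\bar z$ and on witnesses for $M\Vdash\bu=\bu'+\bc_{\ba}\bx$.
Then $\cO_{M}\Vdash\sigma'(\bu)=\bu'+\bc_{\ba}\bx_{t}$, and hence
$$\cO_{M}\Vdash\sigma'(\bu)=\bu+\bc_{\ba}(\bx_{t}-\bx).$$
Now $C(\bar z)$ and $L$ are linearly disjoint over $C$.
So the restriction of $\sigma'$ to $C(\bar z)$ and the identity of $L$ extend to a deformation of $L(\bar z)$, and then of $L(\bar z,\bar e)$.
\end{proof}

Thus for each $\ba\in F$ there is $\bU_{\ba}\in\cO_{M}^{\nu}$, with constant term $\bu$, such that
\begin{equation}\label{eq:U}
\cO_{M}\Vdash\bU_{\ba}=\bu+\bc_{\ba}(\bx_{t}-\bx);
\end{equation}
for $\ba=0$ we take $\bu$ itself.
By Lemma \ref{lem:witness}(4), the relation \eqref{eq:U} determines $\bU_{\ba}$.
Also $\bU_{1}\neq\bu$, since otherwise cancellation of $\bc$ would give $\cO_{M}\Vdash\bx_{t}=\bx$.

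\begin{lemma}\label{lem:denominators}
There is $q$ such that $\bU_{\ba}\in M\langle t^{1/q}\rangle^{\nu}$ for all $\ba\in F$.
\end{lemma}
\begin{proof}
Let $\bar z\subseteq P$ be given by Lemma \ref{lem:uniform} for the point $\bx$.
By universality, $\bx_{t}=\kappa_{\bar z}(\bx)(\zeta)$ for a tuple $\zeta$ from the maximal ideal of some $L\langle t^{1/q}\rangle$.
For $\ba\neq0$, let $\bW$ correspond to the free pair $(\bu-\bc_{\ba}\bx,\bc_{\ba})$.
Then $\bW(\zeta)$ satisfies \eqref{eq:U}, so it equals $\bU_{\ba}$.
\end{proof}

\subsection{The leading coefficient}

By Lemma \ref{lem:denominators}, there is a least $w>0$ such that $t^{w}$ occurs in some coordinate of some $\bU_{\ba}$.
Fix such a coordinate, say the $i$-th.
For $\ba\in F$, let $\ell(\ba)\in M$ be the coefficient of $t^{w}$ in the $i$-th coordinate of $\bU_{\ba}$.
By construction $\ell$ is not identically zero.

\begin{lemma}\label{lem:additive}
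The map $\ell:F\to M$ is additive.
\end{lemma}
\begin{proof}
Let $\ba,\bb\in F^{\times}$, and choose nonzero $\br,\br'\in R$ with $\br\bb=\br'\ba$.
Choose $\bar e$ so that the field $M_{0}=L(\bu,\bc_{\ba},\bar e)$ contains $\bc_{\bb}$ and witnesses for $\br\neq0$ and $\br\bc_{\bb}=\br'\bc_{\ba}$, and so that $\cO_{M_{0}}$ contains $\bU_{\bb}$ and its witnesses for \eqref{eq:U}.
Let $\sigma$ be given by Lemma \ref{lem:translate}.
Then $\sigma(\bu)=\bU_{\ba}$.
Also $\cO_{M}\Vdash\br\sigma(\bc_{\bb})=\br'\bc_{\ba}=\br\bc_{\bb}$, so $\sigma$ fixes $\bc_{\bb}$.

Since $M_{0}/L$ is finitely generated, $\sigma$ takes values in a single $M\langle t^{1/q}\rangle$.
Therefore
$$\hat\sigma:\cO_{M_{0}}\to\cO_{M},\qquad\sum_{j}m_{j}t^{j}\longmapsto\sum_{j}\sigma(m_{j})t^{j},$$
is a well-defined ring homomorphism.
It fixes $\cO_{L}$, and so it fixes $\bx$ and $\bx_{t}$.
Applying it to \eqref{eq:U} for $\bb$, we get
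$$\cO_{M}\Vdash\hat\sigma(\bU_{\bb})=\bU_{\ba}+\bc_{\bb}(\bx_{t}-\bx)=\bu+\bc_{\ba+\bb}(\bx_{t}-\bx).$$
Hence $\hat\sigma(\bU_{\bb})=\bU_{\ba+\bb}$.
Modulo terms of order greater than $w$, the $i$-th coordinate of $\bU_{\bb}$ is $u_{i}+\ell(\bb)t^{w}$, and its image under $\hat\sigma$ is $u_{i}+\ell(\ba)t^{w}+\ell(\bb)t^{w}$.
\end{proof}

By Lemma \ref{lem:additive}, the set
$$I=\Big\{\sum_{j}\lambda_{j}\otimes\ba_{j}\;\Big|\;\sum_{j}\lambda_{j}\ell(\bb\ba_{j})=0\text{ for all }\bb\in F\Big\}$$
is a well-defined ideal of $L\otimes_{\mathbb{Z}}F$.
It is proper, because $\ell\neq0$.
Let $L^{\sharp}$ be the quotient by a maximal ideal containing $I$.
Then $L^{\sharp}$ is a field extension of $L$, spanned over $L$ by the image of an embedding $\rho:F\to L^{\sharp}$.
For $\lambda_{j}\in L$ and $\ba_{j}\in F$ we have
\begin{equation}\label{eq:rho}
\sum_{j}\lambda_{j}\ell(\bb\ba_{j})=0\ \text{ for all }\bb\in F^{\times}
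\quad\Longrightarrow\quad
\sum_{j}\lambda_{j}\rho(\ba_{j})=0.
\end{equation}

\subsection{A definable part of the embedding}

\begin{proposition}\label{prp:part}
The extension $L^{\sharp}/L$ is algebraic.
Moreover, there are an infinite set $Y\subseteq R$ and a finite subextension $L_{1}/L$ containing $\rho(Y)$, such that the graph of $\rho|_{Y}:Y\to L_{1}$ is existentially definable.
\end{proposition}
\begin{proof}
Let $A\subseteq F^{\times}$ be any set of cardinality $\aleph_{1}$; such sets exist by saturation.

\emph{Step 1: moving the generic pair into $L$.}
Let $N=N_{(\bu,\bc)}$.
For each $\ba\in A$ and each $\bar e\subseteq N$ containing $\bu$, Lemma \ref{lem:translate} gives a deformation $\sigma_{\ba,\bar e}$ of $C(\bar e)$ with $\bu\mapsto\bU_{\ba}$.
Choose $M_{1}\preceq M$ of cardinality $\aleph_{1}$ which contains $N$, $\bx$, and a numerator and denominator of each $\ba\in A$.
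We may also arrange that $\cO_{M_{1}}$ contains $\bx_{t}$, the images of all the $\sigma_{\ba,\bar e}$, and witnesses for \eqref{eq:U} for all $\ba\in A$.
By saturation there is an embedding $\iota:M_{1}\to L$, elementary in the language of rings, which fixes $M_{1}\cap L$.
We let it act coefficientwise on $\cO_{M_{1}}$.

Put $D=\iota(N)$, $\by=\iota(\bu)$, and $\bc^{*}=\iota(\bc)\neq0$.
Then $\iota(\bc_{\ba})=\bc^{*}\ba$ for $\ba\in A$, and $L/D$ is separable.
Let $\bar z=\iota(\bar e)$ be given by Lemma \ref{lem:uniform} for $D$ and $\by$, and write $\kappa=\kappa_{\bar z}$.
Let $Z_{q}$ be the set of pairs $(\br,\zeta)$, where $\br\in R$ and $\zeta$ is a tuple from the maximal ideal of $L\langle t^{1/q}\rangle$, such that
\begin{equation}\label{eq:Z}
\cO_{L}\Vdash\kappa(\by)(\zeta)=\by+\br(\bx_{t}-\bx).
\end{equation}
For $\ba\in A$, the map $\iota\sigma_{\ba,\bar e}\iota^{-1}$ is a deformation of $C(\bar z)$ sending $\by$ to $\iota(\bU_{\ba})$.
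So $\iota(\bU_{\ba})=\kappa(\by)(\zeta)$ for some $\zeta$.
Applying $\iota$ to \eqref{eq:U}, we see that $(\bc^{*}\ba,\zeta)\in Z_{q}$ for some $q$.

\emph{Step 2: computing $\rho$ on $Z_{q}$.}
Let $J_{q}(\zeta)\in L^{m_{q}}$ list the coefficients of $t^{w}$ in the monomials $\zeta^{\alpha}$ with $1\leq|\alpha|\leq qw$.
For $\bb\in F^{\times}$, let $\bW_{\bb}$ be given by Lemma \ref{lem:uniform} for the free pair $(\bu-\bc_{\bb}\by,\bc_{\bb})$.
If $(\br,\zeta)\in Z_{q}$, then
$$\cO_{M}\Vdash\bW_{\bb}(\zeta)=(\bu-\bc_{\bb}\by)+\bc_{\bb}\big(\by+\br(\bx_{t}-\bx)\big)=\bu+\bc_{\bb\br}(\bx_{t}-\bx),$$
so $\bW_{\bb}(\zeta)=\bU_{\bb\br}$.
Thus $\ell(\bb\br)$ is a linear form in $J_{q}(\zeta)$, whose coefficients come from $\bW_{\bb}$ and do not depend on $(\br,\zeta)$.
By \eqref{eq:rho}, every $L$-linear relation among vectors $J_{q}(\zeta)$ holds among the corresponding $\rho(\br)$.
So there is an $L$-linear map $\Theta_{q}:L^{m_{q}}\to L^{\sharp}$ with
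\begin{equation}\label{eq:Theta}
\rho(\br)=\Theta_{q}(J_{q}(\zeta))\qquad\text{for all }(\br,\zeta)\in Z_{q}.
\end{equation}

\emph{Step 3: algebraicity.}
By Step 1 and \eqref{eq:Theta}, the $L$-span of $\rho(\bc^{*}A)$ has countable dimension, and hence so does that of $\rho(A)$.
As $A$ was arbitrary and $\rho(F)$ spans $L^{\sharp}$, the dimension of $L^{\sharp}$ over $L$ is countable.
A transcendental $\xi\in L^{\sharp}$ would give uncountably many linearly independent elements $1/(\xi-\lambda)$, for $\lambda\in L$.
So $L^{\sharp}/L$ is algebraic.

\emph{Step 4: definability.}
Let $C'\preceq L$ be countable and contain $C$ and all the coefficients of $\bx_{t}$ and $\kappa(\by)$.
Since $\bc^{*}A$ is uncountable, some $Z_{q}$ contains a pair $(\br,\zeta)$ with $\br\notin(C')^{\nu}$.
Let $B\subseteq L$ be a finitely generated $C'$-algebra which contains $\br$ and a finitely generated ring of coefficients for $\zeta$ and for the witnesses of \eqref{eq:Z}.
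Each $C'$-algebra homomorphism $\varphi:B\to L$, applied coefficientwise, gives $(\varphi(\br),\varphi(\zeta))\in Z_{q}$.
By \eqref{eq:Theta},
$$\rho(\varphi(\br))=\Theta_{q}\big(\varphi(J_{q}(\zeta))\big).$$
Let $Y$ be the set of all $\varphi(\br)$, and let $L_{1}$ be generated over $L$ by the image of $\Theta_{q}$.
The homomorphisms $\varphi$ are the $L$-points of an affine algebraic set over $C'$, so the displayed equation defines the graph of $\rho|_{Y}$ existentially.
Finally, $Y$ is definable over $C'$ and contains $\br\notin(C')^{\nu}$, so it is infinite.
\end{proof}

\section{Proof of Theorem \ref{thm:two}}\label{sec:two}

For a fixed degree and a fixed existential formula, the existence of structure constants for $L'$ and of parameters for the embedding is a first-order statement about $L$.
We may therefore assume that $L$ is $\aleph_{2}$-saturated, and take $\rho$, $Y$, $L_{1}$ as in Proposition \ref{prp:part}.

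Let $F_{0}$ be the subfield of $F$ generated by $Y$.
Apply Proposition \ref{prp:relative} to $\rho(Y)\subseteq L_{1}$.
It shows that $\rho(F_{0})$ contains some $L^{(q)}$, so $F/F_{0}$ is algebraic.
As $\rho$ is injective, it also gives polynomials $f_{1},f_{2}$ over $\mathbb{Z}$ with
\begin{equation}\label{eq:F0}
F_{0}=\{f_{1}(\bar\by)/f_{2}(\bar\by)\mid\bar\by\subseteq Y,\ f_{2}(\bar\by)\neq0\}.
\end{equation}
Hence, for each $k$, the elements of $R$ of degree at most $k$ over $F_{0}$ form a definable set.
By saturation, one of these sets is all of $R$.
Then every element of $F$ has degree at most $k^{2}$ over $F_{0}$; that is, $F_{0}$ is a `big' subfield in the sense of \cite{A19}.
By the Primitive Element Theorem, the relative separable closure $F_{1}$ of $F_{0}$ in $F$ is finite over $F_{0}$.
The bound on degrees also gives $q_{1}$ with $F^{(q_{1})}\subseteq F_{1}$.

Add to $Y$ a numerator and a denominator of a generator of $F_{1}/F_{0}$, enlarge $L_{1}$ accordingly, and choose $f_{1},f_{2}$ afresh.
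We now have both \eqref{eq:F0} and $F^{(q_{1})}\subseteq F_{0}$.
Thus $\rho_{1}(\br)=\rho(\br)^{q_{1}}$ defines a ring embedding $\rho_{1}:R\to L_{1}$.
It is existentially definable, because $\rho_{1}(\br)=z$ if and only if there is $\bar\by\subseteq Y$ with
$$f_{2}(\bar\by)\neq0,\qquad\br^{q_{1}}f_{2}(\bar\by)=f_{1}(\bar\by),\qquad z\,f_{2}(\rho(\bar\by))=f_{1}(\rho(\bar\by)).$$

Apply Proposition \ref{prp:relative} once more, to $\rho_{1}(R)$.
The fraction field $E$ of $\rho_{1}(R)$ is a finite extension of some $L^{(q)}$, say with basis $e_{1},\dots,e_{d}$.
Then $L'=\{e^{1/q}\mid e\in E\}$ is a finite extension of $L$, with basis $e_{1}^{1/q},\dots,e_{d}^{1/q}$.
The map $\br\mapsto\rho_{1}(\br)^{1/q}$ embeds $R$ into $L'$, and its image has fraction field $L'$.
The coordinates $\lambda_{1},\dots,\lambda_{d}\in L$ of the image of $\br$ are determined by the equation $\rho_{1}(\br)=\sum_{i}\lambda_{i}^{q}e_{i}$.
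So this embedding is existentially definable, and Theorem \ref{thm:two} is proved.
\qed

\end{document}
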